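\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\lag}{\mathcal{B}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
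\DeclareMathOperator{\dn}{dn}

\title{Classification and parametrization of checkerboard incircular nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Checkerboard incircular nets are grids of oriented circles or lines in which every second elementary quadrilateral is circumscribed. Explicit formulas are known for nets tangent to certain conics. We classify all nets with non-degenerate quadrilaterals in Lie geometry, and thereby in elliptic, hyperbolic and Euclidean Laguerre geometry. Apart from trivial nets and four elementary families with functional freedom, every net is given by one explicit formula on one of sixteen real normal forms of a hypercycle. We also classify the corresponding nets of spheres in all higher dimensions.

\section{Introduction}

By the Graves--Chasles theorem, the tangents of a conic can be arranged in a grid in which every quadrilateral has an incircle. Such \emph{incircular nets} go back to B\"ohm \cite{B}. Akopyan and Bobenko \cite{AB} required an incircle only for the black fields of a checkerboard, and found that the resulting \emph{checkerboard incircular nets} belong to Laguerre geometry. Bobenko, Schief and Techter \cite{BST} showed that the lines of a generic Euclidean net touch a \emph{hypercycle}, and parametrized the nets that are Laguerre equivalent to nets tangent to an ellipse or a hyperbola.

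Bobenko, Lutz, Pottmann and Techter \cite{BLPT} extended the theory to Lie geometry. They reduced generic Lie nets to nets in the three Laguerre planes, and gave formulas for nets tangent to ellipses and to some hyperbolas. Their formulas exclude concave, deSitter and semihyperbolas, and all further non-diagonalizable hypercycles. The excluded nets contain families of full dimension. Their genericity assumption also excludes the ordinary square grid.

In this paper we determine all nets. We assume only that no three edges of an elementary black quadrilateral are represented by collinear points of the Lie quadric. Then there are three possibilities.
\begin{itemize}
\item The net is \emph{trivial}: all its circles lie in one plane section of the Lie quadric.
\item The net is \emph{rigid}. It touches a hypercycle and is given by formula \eqref{eq:net} for one of the sixteen curves of Table~\ref{tab}. This is the main result, Theorem~\ref{thm:main}. The formulas of \cite{BST,BLPT} belong to the first of these curves.
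\item The net is \emph{flexible} and belongs to one of four elementary families (Theorem~\ref{thm:flex}). This can happen only if consecutive circles are in oriented contact.
\end{itemize}
Some flexible nets satisfy the genericity condition of \cite{BLPT} and yet touch no hypercycle, so the third case is necessary. Some non-degeneracy assumption is necessary too: arbitrary circles with $\ell_{2n}=\ell_{2n+1}$ and $m_{2n+1}=m_{2n+2}$ form a net. We do not classify all degenerate nets. We do show that, in the absence of contact, a single non-degenerate, non-trivial patch suffices (Proposition~\ref{prop:patch}).

The use of a pencil of quadrics with two distinguished members is taken from \cite{BST,BLPT}. The description of coplanar points of a space quartic by a group law is classical; see \cite{LS} for real and singular quartics. Its continuous counterpart appears in Sauer's octahedral webs of planes \cite{Sa}, which are related to incircular nets in \cite{ABST}. For the types of singular curves we use \cite{Sm}.

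In Section~\ref{sec:nets} we derive general position properties from the local assumption. In Section~\ref{sec:hyp} we construct the hypercycle, and in Section~\ref{sec:forms} we list its real normal forms. Section~\ref{sec:par} contains the parametrization and a criterion for periodicity. Flexible nets are treated in Section~\ref{sec:flex}, and higher dimensions in Section~\ref{sec:high}.

\section{Checkerboard incircular nets in Lie geometry}\label{sec:nets}

We use the projective models of \cite[Sections 6, 7]{BLPT}. Oriented circles are the points of the Lie quadric $\lie\subset\RP^4$, given by a form $\langle\cdot,\cdot\rangle$ of signature $(3,2)$. Orthogonality means oriented contact. A hyperplane meets $\lie$ in a \emph{Laguerre quadric} $\lag$ of signature $(3,1)$, $(2,2)$ or $(2,1,1)$, which represents the oriented lines of the elliptic, hyperbolic or Euclidean plane respectively. By Witt's theorem every isometry between two hyperplanes extends to a Lie transformation. We use the same letter for a quadric and its bilinear form, and for a point and its coordinate vector.

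\begin{definition}
Let $I,J\subset\Z$ be intervals with at least nine elements each, usually $I=J=\Z$. Points $(\ell_i)_{i\in I}$, $(m_j)_{j\in J}$ of $\lie$ form a \emph{(Lie checkerboard incircular) net} if, for even $i+j$, the four points $\ell_i,\ell_{i+1},m_j,m_{j+1}$ are coplanar. We call them the \emph{black quadrilateral} $(i,j)$. The net is \emph{non-degenerate} if no three points of a black quadrilateral are collinear; in particular the four points are distinct. It is \emph{trivial} if all its points are coplanar.
\end{definition}

The nets considered in \cite{BLPT} are non-degenerate and non-trivial. We call the lines
\[
L_i=\ell_i\wedge\ell_{i+1},\qquad M_j=m_j\wedge m_{j+1}
\]
\emph{chords}, even or odd according to their index, and the two points that define a chord its \emph{endpoints}.

\begin{remark}\label{rem:third}
In a non-degenerate net, chords $L_i$ and $M_j$ of equal parity meet in one point, which is an endpoint of neither. Hence a quadric that contains one of them and both endpoints of the other contains both chords.
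\end{remark}

\begin{lemma}\label{lem:span}
If a subspace contains three consecutive points of one family of a non-degenerate net and one point of the other family, then it contains the whole net.
\end{lemma}
\begin{proof}
Suppose it contains three consecutive $m_j$ and the point $\ell_i$. Then it contains a chord $M_j$ of each parity. The point $\ell_{i\pm1}$ lies in the plane spanned by $\ell_i$ and one of these chords. By induction the subspace contains all $\ell_i$. Now exchange the two families.
\end{proof}

From now on nets are non-degenerate and non-trivial, unless stated otherwise. By Lemma~\ref{lem:span} such a net spans a hyperplane $\RP^3$, so it is a net on a Laguerre quadric $\lag$. Three consecutive points of one family span a plane, and this plane contains no point of the other family. In particular $M_j\ne M_{j+1}$ and $M_j\neq M_{j+2}$, and likewise for the $L_i$.

\begin{lemma}\label{lem:dich}
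Fix a parity. Either all chords of this parity pass through one point, or $L_i\cap L_{i+2}=M_j\cap M_{j+2}=\varnothing$ for all $i,j$ of this parity.
\end{lemma}
\begin{proof}
Let $M_j$ and $M_{j+2}$ meet in $p$. Their plane contains no $\ell_i$. So each $L_i$ of this parity meets the plane in only one point, which lies on both chords and thus equals $p$. Now $L_i$ and $L_{i+2}$ meet in $p$, and we may exchange the families.
\end{proof}

\section{Hypercycles}\label{sec:hyp}

A hypercycle is the family of oriented lines represented by the \emph{base curve} of a pencil of quadrics containing $\lag$. Let $W$ be the vector space of quadratic forms on $\R^4$ that vanish at all points of the net. By Remark~\ref{rem:third}, a quadric of $W$ that contains one chord contains all chords of the same parity.

\begin{definition}
A net is \emph{rigid} if some quadric $A\in W$ contains no chord. Otherwise it is \emph{flexible}.
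\end{definition}

\begin{remark}\label{rem:rigid}
A vector space is not the union of two proper subspaces. So a net is flexible if and only if the chords of one parity lie on all quadrics of $W$, in particular on $\lag$. If $\ell_i$ is in oriented contact with neither $\ell_{i-1}$ nor $\ell_{i+1}$, for a single $i$, then the net is rigid with $A=\lag$.
\end{remark}

\subsection{The pencil of quadrics of a rigid net}

\begin{theorem}\label{thm:pencil}
For a rigid net the following holds.
\begin{enumerate}
\item A quadric through five consecutive points of one family and three consecutive points of the other contains the whole net.
\item The net lies on the base curve $C$ of a pencil containing $\lag$. Exactly one member $Q$ of this pencil contains the even chords, and exactly one member $\Qt$ contains the odd chords. Possibly $Q=\Qt$.
\item All points of the net are smooth points of $C$.
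\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let the form $R$ vanish at five consecutive $m_j$ and three consecutive $\ell_i$, and fix a parity. These points include the endpoints of three chords $M_j,M_{j+2},L_h$ of this parity. Since $A(\ell_h,\ell_{h+1})\ne0$, some $R'=R-\lambda A$ vanishes on $L_h$. By Remark~\ref{rem:third} it vanishes on $M_j$ and $M_{j+2}$.

Let $L_i$ be a chord of this parity with one endpoint on $R'$. If $M_j$ and $M_{j+2}$ are skew, they provide two further points of $L_i$ on $R'$. Otherwise all chords of this parity pass through a point $p$ by Lemma~\ref{lem:dich}. Then $R'$ contains the three non-coplanar lines $M_j,M_{j+2},L_h$ through $p$, so $p$ is a vertex of $R'$; and $p$ is not an endpoint of $L_i$. In both cases $L_i\subset R'$.

The forms $R$ and $R'$ agree on the net. Thus $R$ contains both endpoints of a chord $L_i$ as soon as it contains one, and this holds for both parities. So $R$ contains all $\ell_i$. Exchanging the families, it contains all $m_j$.

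(ii) By (i), $\dim W\ge10-8=2$. Choose a pencil in $W$ containing $\lag$ and $A$. Its base locus is a curve because $\lag$ is irreducible. Exactly one member contains a given chord, and this member contains all chords of the same parity.

(iii) Let $C$ be singular at an endpoint $x$ of $L_i$, say with $i$ even. Since $A(\ell_i,\ell_{i+1})\neq0=Q(\ell_i,\ell_{i+1})$, the linear forms $A(x,\cdot)$ and $Q(x,\cdot)$ can be dependent only if $x$ is a vertex of $Q$. Then $Q$ contains the planes $x\wedge M_j$ and $x\wedge M_{j+2}$ for even $j$. They are distinct by Lemma~\ref{lem:span}, and both contain $L_i$. So $Q$ is a pair of planes with axis $L_i$, and both endpoints of $L_i$ are singular on $C$.

One of these endpoints, $y$, also lies on a neighbouring chord $L_{i\pm1}\ne L_i$. By the same argument this chord is the axis of $\Qt$. Hence $Q\ne\Qt$, so they span the pencil, and $y$ is a vertex of $A$. This contradicts $A(\ell_i,\ell_{i+1})\ne0$.
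\end{proof}

\subsection{Transversal quadrilaterals}

We call a black quadrilateral \emph{transversal} if its plane does not lie in the quadric $Q$ or $\Qt$ of its parity. The plane then meets that quadric in the two chords, and $A$ meets each chord in its two endpoints. So the plane cuts $C$ transversally, in exactly the four points of the quadrilateral. We call a rigid net \emph{twisted} if $Q\ne\Qt$ and at least one of them is a pair of planes.

\begin{lemma}\label{lem:trans}\
\begin{enumerate}
\item In an untwisted rigid net all black quadrilaterals are transversal.
\item Let $Q=\Pi_1\cup\Pi_2\ne\Qt$. Then every odd chord has one endpoint in each of the two planes, and the even chords of each family lie alternately in $\Pi_1$ and $\Pi_2$. An even quadrilateral is transversal if and only if its chords lie in different planes. The same holds with the parities exchanged.
\item The curve $C$ is reduced, and each of its complex components contains a smooth real point.
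\end{enumerate}
\end{lemma}
\begin{proof}
If $Q$ contains a plane, it consists of two distinct real planes, because the net is non-trivial. By Theorem~\ref{thm:pencil}(iii) no point of the net lies on their common line.

(i) It remains to consider $Q=\Qt=\Pi_1\cup\Pi_2$. Every chord lies in one of the planes, and consecutive chords lie in the same one. Hence all $\ell_i$ lie in one plane and all $m_j$ in the other. No black quadrilateral lies in either plane.

(ii) An odd chord does not lie in $Q$, since otherwise it would lie on all members of the pencil. An even chord lies in $\Pi_1$ or $\Pi_2$. The assertions follow.

(iii) By (i) and (ii) there is a transversal quadrilateral. Every component of $C$ meets its plane, hence contains one of its four points. These are real and smooth. A generically reduced complete intersection is reduced.
\end{proof}

\section{Normal forms of hypercycle base curves}\label{sec:forms}

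Each row of Table~\ref{tab} describes a curve with components $C_1,\dots,C_r$ of degrees $d=(d_1,\dots,d_r)$, parametrized by maps $v_1,\dots,v_r$ on a common group $\Gamma$. Substitution shows that the two forms $q_1,q_2$ of the row vanish on the curve. They have no common factor, so the curve is the base curve of their pencil. The group $\Gamma$ and a constant $c\in\Gamma$ are as follows:
\[
\begin{array}{lll}
\text{E1:}&\Gamma=(\R+2\ii\KK'\Z)/(4\KK\Z+4\ii\KK'\Z),&c=0,\\
\text{E2:}&\Gamma=\R/4\KK\Z,&c=0,\\
\text{E3:}&\Gamma=(\R+\ii\KK'\Z)/(2\KK\Z+2\ii\KK'\Z),&c=\ii\KK',\\
\text{M1--M5:}&\Gamma=(\R+\pi\ii\Z)/2\pi\ii\Z,&c\in\{0,\pi\ii\}\text{ in M1, M3, otherwise }c=0,\\
\text{T1--T3:}&\Gamma=\R/2\pi\Z,&c=0,\\
\text{A1--A5:}&\Gamma=\R,&c=0.
\end{array}
\]
The Jacobi functions have argument $u$, modulus $0<k<1$ and quarter periods $\KK,\KK'$, and $k'^2=1-k^2$. At their poles $v_1$ is understood projectively. In the rows M we write $z=e^u$ and $\kappa=e^c=\pm1$.

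\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l|l}
 &$d$&$v_1,\dots,v_r$ in coordinates $(x_0,x_1,x_2,x_3)$&$q_1$;\quad$q_2$\\\hline\hline
E1&4&$(\cn,\sn,\dn,1)$&$x_0^2+x_1^2-x_3^2$;\quad$k^2x_1^2+x_2^2-x_3^2$\\
E2&4&$(1,\cn,\cn^2,\sn\dn)$&$x_0x_2-x_1^2$;\quad$x_3^2-(x_0-x_2)(k'^2x_0+k^2x_2)$\\
E3&4&$(\sn,\sn^3,\cn\dn,\sn^2\cn\dn)$&$x_0x_3-x_1x_2$;\quad$x_2x_3-(x_0-x_1)(x_0-k^2x_1)$\\\hline
M1&4&$(1+\kappa z^4,z,z^2,z^3)$&$x_1x_3-x_2^2$;\quad$x_0x_2-x_1^2-\kappa x_3^2$\\
M2&3,1&$(1,z,z^2,z^3),\ (z,0,0,1)$&$x_1x_3-x_2^2$;\quad$x_0x_2-x_1^2$\\
M3&2,2&$(1,z,z^2,0),\ (\kappa z^2,0,1,z)$&$x_1x_3$;\quad$x_0x_2-x_1^2-\kappa x_3^2$\\
M4&2,1,1&$(1,z,z^2,0),\ (0,0,1,z),\ (z,0,0,1)$&$x_1x_3$;\quad$x_0x_2-x_1^2$\\
M5&1,1,1,1&$(1,z,0,0),\ (0,1,z,0),\ (0,0,1,z),\ (z,0,0,1)$&$x_1x_3$;\quad$x_0x_2$\\\hline
T1&4&$(\cos2u,\cos u,\sin u,1)$&$x_1^2+x_2^2-x_3^2$;\quad$x_1^2-x_2^2-x_0x_3$\\
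T2&3,1&$(\cos\frac{3u}2,\sin\frac{3u}2,\cos\frac u2,\sin\frac u2),$&$x_0x_2+x_1x_3-x_2^2+x_3^2$;\\
 & &$(\cos\frac u2,-\sin\frac u2,0,0)$&$x_1x_2-x_0x_3-2x_2x_3$\\
T3&2,2&$(\cos u,\sin u,1,0),\ (\cos u,-\sin u,0,1)$&$x_2x_3$;\quad$x_0^2+x_1^2-x_2^2-x_3^2$\\\hline
A1&4&$(u^4,u^2,u,1)$&$x_1x_3-x_2^2$;\quad$x_0x_3-x_1^2$\\
A2&3,1&$(u^3,u^2,u,1),\ (u,-1,0,0)$&$x_1x_3-x_2^2$;\quad$x_0x_3-x_1x_2$\\
A3&2,2&$(u^2,u,1,0),\ (u^2,-u,0,1)$&$x_2x_3$;\quad$x_0(x_2+x_3)-x_1^2$\\
A4&2,1,1&$(u^2,u,1,0),\ (u,0,0,1),\ (u,-1,0,-1)$&$x_2x_3$;\quad$x_0x_2-x_1^2+x_1x_3$\\
A5&1,1,1,1&$(u,1,1,1),\ (u,1,-1,-1),$&$x_1^2-x_2^2$;\quad$x_1^2-x_3^2$\\
 & &$(u,-1,1,-1),\ (u,-1,-1,1)$&
\end{tabular}
\caption{Real normal forms: elliptic (E), multiplicative (M), trigonometric (T) and additive (A).}
\label{tab}
\end{table}

\begin{proposition}\label{prop:forms}
Let $C$ be a reduced complete intersection of two real quadrics in $\RP^3$, each component of which contains a smooth real point. In suitable real coordinates $C$ is one of the curves of Table~\ref{tab}, and $v_a$ maps $\Gamma$ bijectively onto the smooth real points of $C_a$. Any numbering of the components with $d_1\ge\dots\ge d_r$ in which consecutive components meet may be prescribed.
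\end{proposition}
\begin{proof}
The curve is connected, spans the space, and has arithmetic genus one and trivial dualizing sheaf.

\emph{Smooth curves.} Choose a real point as origin. Then the complex curve is $\C/\Lambda$, with real structure $u\mapsto\bar u$. Up to a real factor, $\Lambda$ is rectangular or equals $4\KK\Z+(2\KK+2\ii\KK')\Z$ for some $k$. The group $\Gamma$ of real points has two components in the first case and one in the second. The embedding is given by a complete linear system of degree four. So it is determined, up to a real projective transformation, by the sum $c\in\Gamma$ of the points of a plane section. A change of origin changes $c$ by an arbitrary element of $4\Gamma$, which is the identity component of $\Gamma$.

This leaves three cases, and E1--E3 realize them. Indeed, by the periods and poles of the Jacobi functions \cite[Chapter 22]{WW}, the coordinates are a real basis of the elliptic functions with at most the following poles. In E1 these are simple poles at $\pm\ii\KK'$ and $2\KK\pm\ii\KK'$. In E2 they are double poles at $\pm\ii\KK'$. In E3, after division by $\sn$, they are a simple pole at $0$ and a triple pole at $\ii\KK'$. The sums are $0$, $0$ and $\ii\KK'$.

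\emph{Singular curves.} There is no disconnecting node, since it would cut off a subcurve of genus zero on which the dualizing sheaf has degree $-1$. By \cite[Sections 2 and 3.1]{Sm}, a singular reduced connected Gorenstein curve of genus one without disconnecting nodes has rational components and is of one of two kinds.
\begin{itemize}
\item The components form a cycle with $r$ nodes (an irreducible nodal curve if $r=1$).
\item There is one singular point, an \emph{elliptic $r$-fold point}, with one branch on each component. The $r$ velocity vectors of the normalized branches at this point satisfy exactly one linear relation, and all its coefficients are non-zero (a cusp if $r=1$).
\end{itemize}
Each $C_a$ has a smooth real point, so it has a real birational parametrization $v_a$ of degree $d_a$.

Consider a cycle in which all preimages of the nodes are real. Place them at $z=0$ and $z=\infty$, so that $\infty$ on $C_a$ is glued to $0$ on $C_{a+1}$. After rescaling the $v_a$,
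\begin{equation}\label{eq:M}
v_a=\sum_{h=0}^{d_a}z^he_{d_1+\dots+d_{a-1}+h},\qquad e_4=\kappa e_0,\quad\kappa\ne0.
\end{equation}
The vectors $e_0,\dots,e_3$ span $\R^4$ and hence form a basis. Replacing $z$ by $tz$ on $C_a$ multiplies $\kappa$ by $t^{d_a}$. So we can achieve $\kappa=\pm1$, and $\kappa=1$ if some $d_a$ is odd. This gives M1--M5.

Suppose next that conjugation exchanges the two preimages of nodes on some component of a cycle. It preserves every component. Hence $r\le2$, and it exchanges these preimages on every component. Place them at $e^{\ii u}=0,\infty$, with real $u$ for the real points. Then $v_a$ is a real homogeneous polynomial of degree $d_a$ in $\cos\frac u2,\sin\frac u2$, and its coefficient $f_a$ of $e^{\ii d_au/2}$ represents a node. If $r=1$, then $f_1$ and $\bar f_1$ are proportional, and a shift of $u$ makes $f_1$ real. If $r=2$, we achieve $f_2=\bar f_1$ by a substitution $u\mapsto\pm u+u_*$ and a real rescaling on $C_2$. In both cases four real coefficient vectors remain, and they form a basis. This gives T1--T3.

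Finally, place an elliptic $r$-fold point at $u=\infty$ on each component. After rescaling,
\begin{equation}\label{eq:A}
v_a=u^{d_a}e+u^{d_a-1}f_{a,1}+\dots+f_{a,d_a}.
\end{equation}
The velocity vectors are the $f_{a,1}$ modulo $e$. By rescaling $u$ on each component, and then shifting $u$ on $C_1$, we achieve $\sum_af_{a,1}=0$. The five vectors $e,f_{a,h}$ span $\R^4$, so this is their only relation. This gives A1--A5.
\end{proof}

\begin{proposition}\label{prop:abel}
In any row of Table~\ref{tab}, choose four parameters in $\Gamma$, of which $d_a$ belong to $C_a$. There is a plane that cuts $C$ exactly in the corresponding four points, counted with multiplicity, if and only if the sum of the parameters is $c$.
\end{proposition}
\begin{proof}
For the rows E this is Abel's theorem. In the other rows we ask for a linear form $\varphi$ such that each $\varphi(v_a)$ is a non-zero multiple of the polynomial with the prescribed roots.

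By \eqref{eq:M}, the tuples $(\varphi(v_a))_a$ in the rows M are characterized as follows: each leading coefficient equals the constant coefficient of the next polynomial, with a factor $\kappa$ when the cycle closes. Such multiples exist if and only if the product of the four roots is $\kappa$.

By \eqref{eq:A}, the conditions in the rows A are that the leading coefficients agree and that the subleading coefficients sum to zero. This means that the sum of the roots is zero.

In the rows T the coefficient of $e^{\ii d_au/2}$ has to be real ($r=1$), or the two such coefficients have to be conjugate ($r=2$). For $\prod_{h=1}^{d_a}\sin\frac{u-u_h}2$ this coefficient is $(2\ii)^{-d_a}e^{-\ii\sum_h u_h/2}$. So suitable real multiples exist if and only if the sum of all four parameters lies in $2\pi\Z$.
\end{proof}

\section{Parametrization of checkerboard incircular nets}\label{sec:par}

\subsection{Classification of rigid nets}

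On a reducible curve we have to record which component carries each point of the net.

\begin{definition}
A \emph{pattern} for a row of Table~\ref{tab} consists of sequences $\alpha_i,\beta_j\in\{1,\dots,r\}$ and $s_i\in\Gamma$ of one of the following kinds.
\begin{itemize}
\item[(P0)] The sequences have period $2$, and each $a$ occurs $d_a$ times among $\alpha_0,\alpha_1,\beta_0,\beta_1$.
\item[(P1)] $d=(2,2)$, the sequences have period $4$, $(\alpha_0,\dots,\alpha_3)=(1,1,2,2)$, $\beta_j=\alpha_{j+2}$, and $s_1=s_3$.
\item[(P2)] $d=(1,1,1,1)$, the sequences have period $4$, $(\alpha_0,\dots,\alpha_3)=(1,2,3,4)$, and $\beta_j=\alpha_{j+2}$.
\end{itemize}
\end{definition}

A pattern and two initial values $u_0,w_0\in\Gamma$ define points
\begin{equation}\label{eq:net}
\ell_i=[v_{\alpha_i}(u_i)],\quad m_j=[v_{\beta_j}(w_j)],\qquad u_i+u_{i+1}=s_i,\quad w_j+w_{j+1}=c-s_j.
\end{equation}
For (P0), with $\delta=s_1-s_0$, this means
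\begin{equation}\label{eq:closed}
u_{2n}=u_0+n\delta,\quad u_{2n+1}=s_0-u_0-n\delta,\quad w_{2n}=w_0-n\delta,\quad w_{2n+1}=c-s_0-w_0+n\delta.
\end{equation}
For (P1) and (P2), with $\tau=s_1-s_0+s_3-s_2$, we have
\begin{equation}\label{eq:closed2}
u_{i+4}=u_i+(-1)^i\tau,\qquad w_{j+4}=w_j-(-1)^j\tau.
\end{equation}

\begin{theorem}[Classification and parametrization]\label{thm:main}\
\begin{enumerate}
\item Choose a row of Table~\ref{tab} and a form $\lag=\lambda_1q_1+\lambda_2q_2$ of signature $(3,1)$, $(2,2)$ or $(2,1,1)$. For every pattern and all $u_0,w_0\in\Gamma$, the points \eqref{eq:net} form a (possibly degenerate or trivial) elliptic, hyperbolic or Euclidean checkerboard incircular net on $\lag$.
\item Every rigid Lie checkerboard incircular net is of this form, up to a Lie transformation and the changes of indices generated by $(i,j)\mapsto(i+1,j+1)$, $j\mapsto j+2$ and $j\mapsto1-j$. Untwisted nets have pattern (P0), and twisted nets have pattern (P1) or (P2).
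\end{enumerate}
\end{theorem}
\begin{proof}
(i) Proposition~\ref{prop:abel} applies to all black quadrilaterals of (P0). In (P1) and (P2) it applies if $i\equiv j\bmod4$, and in (P1) also to all odd quadrilaterals. Each remaining quadrilateral lies on one conic or on two intersecting lines.

(ii) By Theorem~\ref{thm:pencil}, Lemma~\ref{lem:trans} and Proposition~\ref{prop:forms}, the net consists of smooth points of a curve from Table~\ref{tab}, and $\lag$ belongs to its pencil. Write $\ell_i=[v_{\alpha_i}(u_i)]$ and $m_j=[v_{\beta_j}(w_j)]$, and put
\[
s_i=u_i+u_{i+1},\qquad t_j=c-w_j-w_{j+1}.
\]
If the quadrilateral $(i,j)$ is transversal, then each $a$ occurs $d_a$ times among $\alpha_i,\alpha_{i+1},\beta_j,\beta_{j+1}$. Moreover $s_i=t_j$ by Proposition~\ref{prop:abel}.

\emph{Untwisted nets.} All black quadrilaterals are transversal, so $s$ and $t$ are one sequence of period $2$. Let $\epsilon_i\in\Z^r$ be the unit vector with index $\alpha_i$. Then $\epsilon_i+\epsilon_{i+1}$ depends only on the parity of $i$. Hence $\epsilon_{i+2}-\epsilon_i=(-1)^i\eta$ with a constant $\eta\in\Z^r$, and $\epsilon_{i+4}-\epsilon_i=\pm2\eta$. A difference of two unit vectors is divisible by $2$ only if it vanishes. So $\eta=0$ and $\alpha$ has period $2$. The same holds for $\beta$, and we obtain (P0).

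\emph{Twisted nets with one pair of planes.} After a shift of indices, $Q=\Pi_1\cup\Pi_2$ and $\Qt$ contains no plane. All odd quadrilaterals are transversal. So the endpoints of every odd chord $L_i$ lie on the same two components, one in $\Pi_1$ and one in $\Pi_2$. Take an even chord $L_i\subset\Pi_1$ that lies between two odd ones. Both its endpoints lie on the same component. This component is not a line, since no chord lies in $C$. Hence $C\cap\Pi_1$ is a smooth conic, and so is $C\cap\Pi_2$.

By Lemma~\ref{lem:trans}(ii) we can number the conics and shift $j$ so that $\alpha$ and $\beta$ are as in (P1). Then $s_i=t_j$ for all odd $i,j$, and for even $i\equiv j\bmod4$. This is (P1).

\emph{Twisted nets with two pairs of planes.} Now $C$ consists of the four lines in which a plane of $Q$ meets a plane of $\Qt$. By Lemma~\ref{lem:trans}(ii), an even step preserves the plane of $Q$ and changes the plane of $\Qt$, and an odd step does the opposite. So both families run cyclically through the four lines, and consecutive lines meet. Number the lines in the order visited by the $\ell_i$. After applying $j\mapsto1-j$ and $j\mapsto j+2$ if necessary, $\beta_j=\alpha_{j+2}$. The quadrilaterals with $i\equiv j\bmod4$ are transversal, and we obtain (P2).
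\end{proof}

\begin{remark}
All rows and patterns occur. For generic $s,u_0,w_0$ the four points of each black quadrilateral are distinct, and the net has infinitely many points on each component. A line through three points of $C$ is a component, and no black quadrilateral has three points on a linear component. No chord is a component either. So the net is non-trivial, non-degenerate and rigid. The square grid belongs to row A5.
\end{remark}

\subsection{Periodic nets and examples}

\begin{corollary}
Consider a rigid net with $I=J=\Z$.
\begin{enumerate}
\item If it is untwisted, then $\ell_{i+2N}=\ell_i$ holds for one $i$ if and only if $N\delta=0$ in $\Gamma$. Both families then have period $2N$.
\item If it is twisted, the same holds with $4N$ and $\tau$ in place of $2N$ and $\delta$.
\item In the rows M and A the minimal period of a periodic net is $4$ or $8$.
\end{enumerate}
\end{corollary}
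\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:closed}, \eqref{eq:closed2} and the injectivity of the $v_a$. A period cannot be odd: a chord $L_i$ would then have both parities, and the plane $L_i\wedge m_0$ would contain all $m_j$. Period $2$ is excluded by Lemma~\ref{lem:span}, and the periods of a twisted net are multiples of $4$. In the rows M and A the torsion elements of $\Gamma$ have order at most $2$, which gives (iii).
\end{proof}

For smooth $C$, $Q$ and $\Qt$, part (i) is a form of Weyr's Poncelet theorem in space, see \cite{BB}. The rows E2 and E3 have as many parameters as E1, so they are not limiting cases of the known formulas.

\begin{example}[Connected hypercycles]
For $\lambda\in\R$ put $\mu=(k^2-k'^2-\lambda)/(2k')$ and $\nu=\sqrt{k^2+\mu^2}$. Then
\[
(k'+\mu\cn^2)^2+\lambda\cn^2-\nu^2\cn^4-\sn^2\dn^2=0.
\]
So on the standard Laguerre quadric $y_1^2+y_2^2+\varepsilon y_3^2-y_4^2=0$ the curve E2 appears as
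\[
\begin{array}{lll}
{[\,k'+\mu\cn^2,\ \sqrt\lambda\,\cn,\ \nu\cn^2,\ \sn\dn\,]}&\text{for }\lambda>0,&\varepsilon=-1,\\[2pt]
{[\,\nu\cn^2,\ \sn\dn,\ \cn,\ k'+\mu\cn^2\,]}&\text{for }\lambda=0,&\varepsilon=0,\\[2pt]
{[\,\nu\cn^2,\ \sn\dn,\ \sqrt{-\lambda}\,\cn,\ k'+\mu\cn^2\,]}&\text{for }\lambda<0,&\varepsilon=1.
\end{array}
\]
Substituting \eqref{eq:closed} with $c=0$ gives nets in the hyperbolic, Euclidean and elliptic plane. The first curve is invariant under the orientation reversal $y_4\mapsto-y_4$ and has exactly two real points with $y_4=0$. Its lines therefore touch a conic that has exactly two real tangents in common with the absolute, a semihyperbola.
\end{example}

\begin{example}[Hypercycles without cones]
In row E3 the form $q_1$ is non-degenerate, and $\det(q_2+\lambda q_1)$ is a positive multiple of $(1+k^2+\lambda^2)^2-4k^2>0$. So all members of the pencil have signature $(2,2)$. These hypercycles exist only in the hyperbolic plane. Since the base curve of a conic lies on a real cone \cite[Lemma 8.3]{BLPT}, no Laguerre transformation maps them to a conic.
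\end{example}

\subsection{Nets with repeated circles}

In a closed net the two families may share circles, and then some black quadrilaterals degenerate. The classification extends to this situation.

\begin{proposition}\label{prop:patch}
Consider a possibly degenerate net with $I=J=\Z$ in which $\langle\ell_i,\ell_{i+1}\rangle\ne0$ and $\langle m_j,m_{j+1}\rangle\neq0$ for all $i,j$. Suppose that some nine consecutive $\ell_i$ and some nine consecutive $m_j$ are eighteen distinct points, not all coplanar. Then the whole net has the form given in Theorem~\ref{thm:main}.

The last assumption holds for every non-trivial such net in which each family consists of distinct circles.
\end{proposition}
\begin{proof}
Every chord meets $\lie$ only in its endpoints. So the patch is non-degenerate, and it is rigid by Remark~\ref{rem:rigid}. By Theorem~\ref{thm:main} it extends to a net $(\ell_i'),(m_j')$ of the form \eqref{eq:net}. We show that $\ell_i=\ell_i'$ implies $\ell_{i+1}=\ell'_{i+1}$. The other direction and the other family are treated in the same way. Let $i$ be even, say.

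The patch has four even chords $M_j$, and $\ell_i$ lies on at most one of them. So it lies on neither of two consecutive ones, $M_j$ and $M_{j+2}$. Suppose that $\ell_i\wedge M_j$ and $\ell_i\wedge M_{j+2}$ are the same plane $\Pi$. Then $Q$ contains two lines and a further point of $\Pi$, hence all of $\Pi$. Lemma~\ref{lem:trans}(ii) forces $Q=\Qt$. But then the components that carry the first family lie in the other plane of $Q$, and their smooth points are not in $\Pi$. This is a contradiction.

The two planes are therefore distinct. Both contain $\ell_i$, $\ell_{i+1}$ and $\ell'_{i+1}$, so they meet in $L_i$, and $\ell'_{i+1}\in\{\ell_i,\ell_{i+1}\}$. Suppose $\ell'_{i+1}=\ell'_i$. Then each of the planes contains the tangent of $C$ at $\ell_i$, either by Proposition~\ref{prop:abel} or because it contains the conic through $\ell_i$ in (P1). So $L_i$ is tangent to $\lag$, contrary to $\langle\ell_i,\ell_{i+1}\rangle\neq0$.

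Now let each family consist of distinct circles. Any nine consecutive points of a family span at least a plane. For any two such blocks of one family there is a block of the other family that is disjoint from both. If all patches of eighteen distinct points were coplanar, all blocks would thus span the same plane, and the net would be trivial.
\end{proof}

\section{Flexible nets}\label{sec:flex}

Let $I=J=\Z$. By Remark~\ref{rem:rigid} we may assume that the even chords of a flexible net lie on all quadrics of $W$, and thus on $\lag$. So $\lag$ is Euclidean and the even chords are generators of this cone, or $\lag$ is hyperbolic and the even chords $L_i$ and $M_j$ belong to opposite rulings. Conversely, such chords always meet, so the even quadrilaterals impose no further condition. For $p\notin\lie$ let $\sigma_p(x)=x-2\frac{\langle x,p\rangle}{\langle p,p\rangle}p$.

\begin{theorem}\label{thm:flex}
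The odd chords of such a flexible net are arranged in one of the following ways.
\begin{enumerate}
\item They also lie on $\lag$, which is hyperbolic. Each family follows the two rulings alternately.
\item They pass through a point $p\notin\lag$. Then $\ell_{2n+2}=\sigma_p(\ell_{2n+1})$ and $m_{2n+2}=\sigma_p(m_{2n+1})$.
\item Those of one family alternate between two skew lines, and those of the other family are transversals of these lines.
\item They lie on a smooth quadric or a pair of planes which meets $\lag$ in four lines. The even chords of each family alternate between two of these lines.
\end{enumerate}
\end{theorem}
\begin{proof}
If one odd chord lies on $\lag$, then all do. On a cone, $\ell_1=L_0\cap L_1$ would be the vertex and would lie on $M_0$, which is excluded. This gives (i).

Now assume that no odd chord lies on $\lag$. If the odd chords are concurrent, their common point is not an endpoint and hence not on $\lag$. This gives (ii). Otherwise consecutive odd chords of each family are skew by Lemma~\ref{lem:dich}. Unless (iii) holds, there are odd $i,j$ with $L_{i+4}\neq L_i$ and $M_{j+4}\ne M_j$. We show that all odd chords then lie on one quadric $\Qt$.

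If $M_j,M_{j+2},M_{j+4}$ are pairwise skew, they lie on a smooth quadric. The odd chords of the first family belong to its other ruling. Every odd chord of the second family meets the three skew lines $L_i,L_{i+2},L_{i+4}$, and so lies on this quadric too.

Otherwise $M_j$ and $M_{j+4}$ meet in a point $x$ and span a plane $\Pi_1$. Put $y=M_{j+2}\cap\Pi_1$ and $\Pi_2=x\wedge M_{j+2}$. Every odd chord of the first family lies in $\Pi_1$ and passes through $y$, or lies in $\Pi_2$ and passes through $x$. Since consecutive ones are skew, $L_i$ and $L_{i+4}$ belong to one of these two pencils of lines and $L_{i+2}$ to the other. The same argument for these three lines shows that all odd chords of the second family lie in $\Pi_1\cup\Pi_2$.

Thus $\Qt\in W$, so the even chords lie in $\Qt\cap\lag$. This curve contains at most four lines, and $L_0,L_2,M_0,M_2$ are distinct. This gives (iv).
\end{proof}

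\begin{remark}
Each of these configurations has functional freedom. Keep the family $(m_j)$ fixed, in case (iii) the one with only two odd chords. Through a general point of $\lag$, or in case (iv) of the four lines, there passes a common transversal of the odd $M_j$. So the family $(\ell_i)$ can be built step by step, with $\ell_{2n+1}$ a freely chosen general point of $L_{2n}$ for every $n$.
\end{remark}

\begin{example}
Identify the hyperbolic Laguerre quadric with $\RP^1\times\RP^1$. Its plane sections are the graphs of M\"obius transformations and the pairs of intersecting rulings. For algebraically independent real numbers $a_n,b_n,c_n,d_n$ put
\[
\ell_{2n}=(a_n,b_n),\quad\ell_{2n+1}=(a_n,b_{n+1}),\quad m_{2n}=(c_n,d_n),\quad m_{2n+1}=(c_{n+1},d_n).
\]
This is a net of type (i). A pair of rulings contains at most four of its points, and a graph at most three. So no five points are coplanar, which is the genericity condition of \cite[Remark 8.3]{BLPT}.

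Nevertheless $\ell_0,\ell_3,m_0,m_3$ are not coplanar, since their eight coordinates are independent. For the same reason nine of the points $\ell_{2n}$ lie on no curve of bidegree $(2,2)$, that is, on no hypercycle base curve. Hence the Miquel and hypercycle theorems \cite[Theorems 8.1 and 8.5]{BLPT} need an additional assumption when quadrilaterals of signature $(+-0)$ are admitted. For the hypercycle theorem, rigidity suffices.
\end{example}

\section{Checkerboard inspherical nets}\label{sec:high}

Akopyan and Bobenko \cite[Section 4]{AB} introduced the analogous nets of planes in Euclidean space and observed that they are more rigid than planar nets. We describe them in Lie geometry of any dimension. Let $\lie\subset\RP^{n+2}$ be the Lie quadric of signature $(n+1,2)$, with $n\geq2$.

\begin{definition}
Consider $n$ families $(x^a_i)_{i\in\Z}$, $a=1,\dots,n$, of points of $\lie$. A \emph{black cell} consists of the $2n$ points $x^a_{i_a},x^a_{i_a+1}$, where $i_1,\dots,i_n$ have equal parity. The families form a \emph{checkerboard inspherical net} if every black cell spans a subspace of dimension at most $n$. The net is \emph{non-degenerate} if any $n+1$ points of a black cell that represent all families are independent. It is \emph{trivial} if it lies in a subspace of dimension $n$.
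\end{definition}

For points of a Laguerre quadric the condition says that the $2n$ oriented hyperplanes touch a common Laguerre sphere. Chords are defined as before.

\begin{theorem}
A non-degenerate, non-trivial checkerboard inspherical net spans a hyperplane. It is thus a Lie transform of a net of oriented hyperplanes in elliptic, hyperbolic or Euclidean space.

If $n\ge3$, all even chords pass through a point $p$ and all odd chords through a point $\tilde p\ne p$. If $p,\tilde p\notin\lie$, then
\[
x^a_{2h}=(\sigma_{\tilde p}\sigma_p)^h(x^a_0),\qquad x^a_{2h+1}=\sigma_p(x^a_{2h}).
\]
If $p$ or $\tilde p$ lies on $\lie$, the chords through it lie on $\lie$. Conversely, any $n$ families whose even chords are concurrent and whose odd chords are concurrent form a net.
\end{theorem}
\begin{proof}
Let a subspace $U$ contain three consecutive points of one family and one point $x^a_{h_a}$ of every other family. For each parity there is a black cell that contains all $x^a_{h_a}$ and two of the three points. These $n+1$ points span the cell, so $U$ contains all $x^a_{h_a\pm1}$. As in Lemma~\ref{lem:span}, $U$ contains the whole net. The $n+2$ given points span at most a hyperplane, which proves the first claim.

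Let a black cell with chords $L^1,\dots,L^n$ span $H\cong\RP^n$, and let $H_a\subset H$ be the span of the chords $L^b$ with $b\ne a$. Suppose $H_a=H$. Replacing $L^a$ by any chord of the same family and parity gives a cell with the same span. So $H$ contains the whole family $a$, and hence the net. This is excluded. By non-degeneracy, $H_a$ is therefore a hyperplane of $H$ that contains no endpoint of $L^a$, while it contains all other chords.

It follows that the $n$ hyperplanes $H_a$ are independent. They meet in a point $p$, and $L^b=\bigcap_{a\neq b}H_a$ passes through $p$ for each $b$. This point is not an endpoint, and it is the intersection of any two of the chords. If $n\ge3$, changing one index of the cell preserves at least two chords. So $p$ depends only on the parity.

If $p=\tilde p$, consecutive chords coincide, and the first paragraph shows that the net is trivial. If $p\notin\lie$, then $\sigma_p$ exchanges the two endpoints of each chord through $p$. If $p\in\lie$, such a chord has three points on $\lie$. Finally, $n$ concurrent lines span a subspace of dimension at most $n$, which proves the converse.
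\end{proof}

Thus, in dimension $n\geq3$, a net in which consecutive spheres are not in contact consists of $n$ orbits of a dihedral group of Lie transformations. Elliptic functions occur only in dimension two.

\begin{thebibliography}{ABST}
\bibitem[AB]{AB} A.\,V. Akopyan, A.\,I. Bobenko, \emph{Incircular nets and confocal conics}, Trans. Amer. Math. Soc. 370 (2018), 2825--2854.
\bibitem[ABST]{ABST} A.\,V. Akopyan, A.\,I. Bobenko, W.\,K. Schief, J. Techter, \emph{On mutually diagonal nets on (confocal) quadrics and 3-dimensional webs}, arXiv:1908.00856.
\bibitem[BB]{BB} W. Barth, Th. Bauer, \emph{Poncelet theorems}, Expo. Math. 14 (1996), 125--144.
\bibitem[BLPT]{BLPT} A.\,I. Bobenko, C.\,O.\,R. Lutz, H. Pottmann, J. Techter, \emph{Non-Euclidean Laguerre geometry and incircular nets}, arXiv:2009.00978.
\bibitem[BST]{BST} A.\,I. Bobenko, W.\,K. Schief, J. Techter, \emph{Checkerboard incircular nets. Laguerre geometry and parametrisation}, arXiv:1808.07254.
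\bibitem[B]{B} W. B\"ohm, \emph{Verwandte S\"atze \"uber Kreisvierseitnetze}, Arch. Math. 21 (1970), 326--330.
\bibitem[LS]{LS} A. Lin, K. Swanepoel, \emph{Ordinary planes, coplanar quadruples, and space quartics}, arXiv:1808.10847.
\bibitem[Sa]{Sa} R. Sauer, \emph{Die Raumeinteilungen, welche durch Ebenen erzeugt werden, von denen je vier sich in einem Punkt schneiden}, Sitzungsber. Bayer. Akad. Wiss. (1925).
\bibitem[Sm]{Sm} D.\,I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011), 877--913; arXiv:0808.0177.
\bibitem[WW]{WW} E.\,T. Whittaker, G.\,N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
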